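\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sq}{\mathsf q}
\allowdisplaybreaks

\title[Rest states of a generic compressible two--fluid model]
{Stability and instability of the rest states of a generic compressible two--fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generic non--conservative compressible two--fluid model in $\R^d$, $d=2,3$, with two velocities, a common pressure, constant viscosities and no capillarity. Every volume fraction at constant pressure defines a state of rest. So far, stability was known only near the uniform state and for $d\ge3$. We show that, for perturbations whose pressure and velocities are small in $H^m\cap L^p$, stability holds if and only if $p<d/2$. First, if $d=3$ and $p<3/2$, every smooth localized mixture at rest is stable, however large the variation of its volume fraction. Second, if $p\ge d/2$, no rest state is stable, and the Sobolev norms of a generic solution are unbounded. This covers all $p\in[1,2]$ in the plane. Except at the endpoint $(d,p)=(2,1)$, the $H^3$ norm is unbounded even for data that are small in a Sobolev space of arbitrarily high order. The instability is nonlinear: when one phase slides far enough through the other, the volume fraction follows a nonlocal version of the Hunter--Saxton equation and steepens.
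\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background and motivation}
When two immiscible fluids are finely dispersed in one another, their interface cannot be followed in practice. Averaging over small volumes replaces it by volume fractions $\alpha^\pm$ and leads to the generic two--fluid model \cite{BDGG,IH}:
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t(\alpha^\pm\rho^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm)=0,\\
&\partial_t(\alpha^\pm\rho^\pm u^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P=\dv(\alpha^\pm\tau^\pm),\\
&P=(\rho^+)^{\gamma^+}=(\rho^-)^{\gamma^-},\qquad \alpha^++\alpha^-=1.
\end{aligned}\right.
\end{equation}
Here $\rho^\pm$ and $u^\pm$ are the densities and velocities of the phases, $\gamma^\pm\ge1$, and
\[
\tau^\pm=\mu^\pm(\nabla u^\pm+\nabla^tu^\pm)+\lambda^\pm\dv u^\pm\,\mathrm{Id},\qquad \mu^\pm>0,\quad 2\mu^\pm+d\lambda^\pm\ge0,
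\]
with constant $\mu^\pm,\lambda^\pm$. We work in $\R^d$ with $d=2$ or $3$. Three features separate \eqref{model} from the Navier--Stokes equations of a single fluid:
\begin{itemize}
\item The volume fraction is not damped. For \emph{any} function $\alpha_*$ with values in $(0,1)$ and any constant $\bar P>0$,
\begin{equation}\label{rest}
(\alpha^+,P,u^+,u^-)=(\alpha_*(x),\bar P,0,0)
\end{equation}
is a steady solution, which we call a \emph{rest state}.
\item The pressure is driven by $(u^+-u^-)\cdot\nabla\alpha^+$. This term loses a derivative, and it decays only as fast as the velocities themselves.
\item The momentum equations are not in conservation form, so the phases exchange momentum wherever $\alpha^+$ varies.
\end{itemize}

Much of the theory adds a term that removes the family \eqref{rest}. With capillary forces $\sigma^\pm\alpha^\pm\rho^\pm\nabla\Delta(\alpha^\pm\rho^\pm)$ and special density--dependent viscosities, Bresch--Desjardins--Ghidaglia--Grenier \cite{BDGG} constructed global weak solutions, and Cui--Wang--Yao--Zhu \cite{CWYZ} obtained decay rates near a constant state. Li--Wang--Wu--Zhang \cite{LWWZ}, the starting point of the present work, proved global existence and optimal decay for the capillary model with general constant viscosities, for data small in a Sobolev space and in $L^1(\R^3)$. A capillary pressure $P^+-P^-=f(\alpha^-\rho^-)$ is stabilizing when $f$ decreases \cite{EWW,HLWZ}, and causes a linear instability when $f$ increases \cite{WYZ2}.

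For \eqref{model} itself, Wu--Yao--Zhang \cite{WYZ} proved that the uniform rest state is stable in $H^3(\R^3)$ if the pressure and velocities are also small in $L^1$. Shou--Wu--Yao--Zhang \cite{SWYZ} asked what happens for data in $L^p$, $1<p\le2$. They proved stability for $d\ge3$ in a Besov class that covers $p<d/2$. For the model with a single velocity, Vasseur--Zatorska \cite{VZ} recently proved stability of arbitrary rest states on finite time intervals.

This leaves three questions. Is a mixture stable when its volume fraction is far from constant? Is there a stability theorem in the plane? Is the restriction $p<d/2$ only technical? We answer all three: the first positively in $\R^3$, and the other two negatively.

\subsection{New formulation of system \eqref{model} and main results}
Fix $\bar\alpha\in(0,1)$ and $\bar P>0$. A bar denotes the value at $(\alpha^+,P)=(\bar\alpha,\bar P)$. We write
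\begin{gather*}
\alpha=\alpha^+,\quad R^\pm=\alpha^\pm\rho^\pm,\quad\theta=P-\bar P,\quad u=(u^+,u^-),\quad w=u^+-u^-,\quad U=(\theta,u),\\
D_t^\pm=\partial_t+u^\pm\cdot\nabla,\qquad\mathcal L^\pm=\mu^\pm\Delta+(\mu^\pm+\lambda^\pm)\nabla\dv,\qquad\nu^\pm=2\mu^\pm+\lambda^\pm>0.
\end{gather*}
The map $(\alpha,P)\mapsto(R^+,R^-)$ is a diffeomorphism of $(0,1)\times(0,\infty)$ onto $(0,\infty)^2$, and \eqref{model} is equivalent to
\begin{equation}\label{sys}
\left\{\begin{aligned}
&D_t^\pm\log R^\pm+\dv u^\pm=0,\\
&\bar\rho^\pm\partial_tu^\pm+\nabla\theta-\mathcal L^\pm u^\pm=\tau^\pm\nabla\log\alpha^\pm+q^\pm,
\end{aligned}\right.
\end{equation}
where $q^\pm=-(\rho^\pm-\bar\rho^\pm)\partial_tu^\pm-\rho^\pm u^\pm\cdot\nabla u^\pm$. With $\beta=\sum_\pm\alpha^\pm/(\gamma^\pm P)$, the pressure satisfies
\begin{equation}\label{press}
\beta\,\partial_t\theta+\dv(\alpha^+u^++\alpha^-u^-)+\sum_\pm\frac{\alpha^\pm}{\gamma^\pm P}\,u^\pm\cdot\nabla\theta=0.
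\end{equation}

For an integer $k\ge3$ and $1\le p\le2$, let $\mathscr D^{k,p}$ be the set of data with
\[
(\alpha_0-\bar\alpha,\,U_0)\in H^k\times(H^k\cap L^p),\qquad 0<\alpha_0<1,\qquad P_0>0.
\]
It is an open subset of a Banach space. For $3\le m\le k$, each datum generates a unique $H^m$ solution on a maximal interval $[0,T^*)$ (Lemma \ref{local}). We measure its size by
\[
\mathcal N_m(t)^2=\|\nabla(\alpha,P)(t)\|_{H^{m-1}}^2+\|u(t)\|_{H^m}^2.
\]
The $L^2$ norm of $\alpha-\bar\alpha$ is left out because it may grow already in the linear problem.

\begin{Theorem}[Stability]\label{stab}
Let $d=3$, $1\le p<3/2$ and $m\ge3$. Let $\alpha_*$ be any function with $0<\alpha_*<1$ and $\alpha_*-\bar\alpha\in H^{m+2}\cap W^{1,1}$. There are $\delta_0,C>0$ such that, if
\[
K_0:=\|\alpha_0-\alpha_*\|_{H^m}+\|U_0\|_{H^m\cap L^p}\le\delta_0,
\]
then the solution of \eqref{model} is global and, for all $t\ge0$,
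\[
\|(\alpha-\alpha_*)(t)\|_{L^3}+\|\nabla(\alpha-\alpha_*)(t)\|_{H^{m-1}}+\|U(t)\|_{H^m}+\int_0^t\|(U,\nabla u)\|_{L^\infty}\,dt'\le CK_0.
\]
As $t\to\infty$ it converges uniformly to a rest state $(\alpha_\infty,\bar P,0,0)$.
\end{Theorem}

\begin{Theorem}[Instability]\label{instab}
Let $d\in\{2,3\}$, $d/2\le p\le2$ and $3\le m\le k$. If $(d,p)=(2,1)$, assume $k=m$. Then for all data in $\mathscr D^{k,p}$ outside a meagre set,
\begin{equation}\label{unb}
\sup_{0\le t<T^*}\mathcal N_m(t)=\infty.
\end{equation}
In particular, every neighbourhood in $\mathscr D^{k,p}$ of a rest state contains data satisfying \eqref{unb}.
\end{Theorem}

\begin{remark}
In Theorem \ref{stab} the mixture may be almost pure liquid in one region and almost pure gas in another, with arbitrarily steep transitions. The results of \cite{WYZ,SWYZ} concern $\alpha_*\equiv\bar\alpha$. Theorem \ref{instab} shows that the theorem of \cite{WYZ} is false in $\R^2$ and that the range $p<3/2$ in \cite{SWYZ} is sharp. For $p=2$ it shows that the Matsumura--Nishida theorem \cite{MN}, which needs only smallness in $H^3(\R^3)$, has no analogue for \eqref{model}, even if any finite loss of derivatives is allowed.
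\end{remark}

\begin{remark}
Theorem \ref{instab} holds for all admissible viscosities and exponents $\gamma^\pm$. For the linearization at the uniform state $\mathcal N_m$ stays bounded, so the instability is of a different kind from that in \cite{WYZ2}. We do not decide whether \eqref{unb} occurs in finite or in infinite time, nor whether $\nabla\alpha$ becomes large pointwise.
\end{remark}

\smallskip\noindent\emph{Notation.}
We write $\Delta_j$ for the homogeneous Littlewood--Paley blocks, $S_j=\sum_{i<j}\Delta_i$, $f^L=S_1f$ and $f^H=f-f^L$. The paraproduct is $\Pi_fg=\sum_jS_{j-1}f\,\Delta_jg$, and $\Pi'_gf=fg-\Pi_fg$. The space $L^qX$ consists of the functions that are $L^q$ in time with values in $X$. The norm of $\widetilde L^q\dot B^s_{2,r}$ is the $\ell^r$ norm of $(2^{js}\|\Delta_jf\|_{L^qL^2})_j$. We set
\[
\B^s=\dot B^{d/2+s}_{2,1},\qquad\Hh=\dot H^{(d-1)/2},\qquad\Hh'=\dot H^{(d-3)/2},\qquad\Q=\nabla\Delta^{-1}\dv,
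\]
and $r=\infty$ if $d=2$, $r=1$ if $d=3$. Finally,
\[
\bar\nu=\bar\alpha^-\nu^++\bar\alpha^+\nu^-,\qquad\omega=\frac{\nu^+\nu^-}{\bar\nu^2}>0,\qquad\kappa=\sum_\pm\frac{2\mu^\pm\bar\alpha^\mp}{\nu^\pm}.
\]

\smallskip
We now describe the proofs. The deciding quantity is the distance $\int\|w\|_{L^\infty}dt$ by which one phase slides through the other. The linear decay rate of $\|w\|_{L^\infty}$ is $t^{-d/(2p)}$, which is integrable exactly when $p<d/2$.

For Theorem \ref{stab}, we first prove an $L^1$--in--time estimate for the linearization at $\alpha_*$, whose coefficients are far from constant (Section \ref{s2}). We subtract a constant coefficient solution and treat the rest by Schonbek's Fourier splitting \cite{Sch}. The lost derivative is recovered in Section \ref{s3} by a weighted estimate for two effective variables, in the spirit of Hoff's effective flux \cite{Hoff} and of \cite{BDGG,WYZ,SWYZ}.

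For Theorem \ref{instab}, we put a bump $\alpha-\bar\alpha=\delta A(x/\ell)$ into a very weak and very wide relative flow in the direction $e_1$. The pressure and velocities adjust to the bump almost instantly. In a moving frame, and with the distance travelled as a new time $s$, the bump obeys the \emph{slow equation}
\begin{equation}\label{slow}
\partial_sA+\mathcal V(Ae_1)\cdot\nabla A=\Delta^{-1}\dv\big(\mathcal M(Ae_1)\nabla A\big),
\end{equation}
where, for a vector field $h$,
\[
\mathcal V(h)=h+\Q h,\qquad\mathcal M(h)=\kappa\nabla\Q h+(1-\kappa)\dv h\,\mathrm{Id}.
\]
For $A=A(s,x_1)$ this is the Hunter--Saxton equation \cite{HS},
\[
\partial_1(\partial_sA+2A\partial_1A)=(\partial_1A)^2,
\]
whose solutions break. Section \ref{s4} shows that wide localized fronts steepen in the same way, and Section \ref{s5} justifies \eqref{slow}. The main difficulty is that, at $p=d/2$, the required distance is reached only after a time exponentially long in a power of $1/\delta$. Even a logarithmic loss in time would then be fatal. We remove the terms that cause such a loss by a normal form, in the sense of Shatah \cite{Sha}. Section \ref{s6} concludes by a Baire argument, a device used for Sobolev growth by Hani \cite{Hani}.

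\section{Linear estimates.}\label{s2}

\subsection{Linearization at the uniform state}
Consider
\begin{equation}\label{lin}
\bar\beta\,\partial_t\theta+\dv(\bar\alpha^+u^++\bar\alpha^-u^-)=F_0,\qquad
\bar\rho^\pm\partial_tu^\pm+\nabla\theta-\mathcal L^\pm u^\pm=F^\pm.
\end{equation}
The following estimates are of the type introduced by Danchin \cite{Dan}; see also \cite{SWYZ}. A subscript $j$ stands for $\Delta_j$.

\begin{Lemma}\label{const}
If $F=0$, then
\begin{equation}\label{fourier}
|(\langle\xi\rangle\hat\theta,\hat u)(t,\xi)|\lesssim e^{-c\min\{1,|\xi|^2\}t}\,|(\langle\xi\rangle\hat\theta,\hat u)(0,\xi)|.
\end{equation}
In general, on any time interval starting at $0$,
\begin{align}
\|U_j\|_{L^\infty L^2}+2^{2j}\|U_j\|_{L^1L^2}&\lesssim\|U_j(0)\|_{L^2}+\|F_j\|_{L^1L^2}&&(j\le1),\label{lowb}\\
\|(\theta_j,2^ju_j)\|_{L^1L^2}&\lesssim\|(\theta_j,2^{-j}u_j)(0)\|_{L^2}+\|(F_{0,j},2^{-j}F^\pm_j)\|_{L^1L^2}&&(j\ge0).\label{highb}
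\end{align}
\end{Lemma}

\begin{proof}
Let $F=0$ and $z=\sum_\pm\bar\alpha^\pm\bar\rho^\pm u^\pm/\nu^\pm$. Then $\partial_t(\dv z+\bar\beta\Delta\theta)=-c_1\Delta\theta$ with $c_1=\sum_\pm\bar\alpha^\pm/\nu^\pm$. Hence
\[
\frac d{dt}\int\Big(\frac{\bar\beta}2|\nabla\theta|^2+z\cdot\nabla\theta\Big)dx+c_1\|\nabla\theta\|_{L^2}^2=-\int\dv z\,\partial_t\theta\,dx\lesssim\|\nabla u\|_{L^2}^2.
\]
Add a large multiple of the energy $\bar\beta\|\theta\|_{L^2}^2+\sum_\pm\bar\alpha^\pm\bar\rho^\pm\|u^\pm\|_{L^2}^2$, which dissipates $\|\nabla u\|_{L^2}^2$. Done at each frequency, this gives \eqref{fourier}. Duhamel's formula then gives \eqref{lowb} and the bound on $\theta_j$ in \eqref{highb}. The bound on $u_j$ follows from the parabolic equations for $u^\pm$, with $\nabla\theta$ as a source.
\end{proof}

\subsection{Linearization at a non--uniform state}
Let $d=3$ and let $\alpha_*$ be as in Theorem \ref{stab}. Constants may depend on $\alpha_*$. With $\alpha_*^+=\alpha_*$, $\alpha_*^-=1-\alpha_*$ and $\beta_*=\beta(\alpha_*,\bar P)$, consider
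\begin{equation}\label{linstar}
\left\{\begin{aligned}
&\partial_t\theta+\beta_*^{-1}\dv(\alpha_*^+u^++\alpha_*^-u^-)=F_0,\\
&\bar\rho^\pm\partial_tu^\pm+\nabla\theta-\mathcal L^\pm u^\pm-\tau^\pm\nabla\log\alpha_*^\pm=F^\pm.
\end{aligned}\right.
\end{equation}
Define
\[
Y=\dot B^{-1/2}_{2,1}\cap H^{m-1},\qquad\|U\|_Z=\|U\|_{\dot B^{3/2}_{2,1}}+\|(\nabla^{m-1}\theta,\nabla^mu)\|_{L^2}.
\]

\begin{Proposition}\label{var}
Solutions of \eqref{linstar} satisfy $\|U\|_{L^\infty Y}+\|U\|_{L^1Z}\lesssim\|U(0)\|_Y+\|F\|_{L^1Y}$.
\end{Proposition}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may take $F=0$.

\emph{Step 1. A Lyapunov functional.} Put
\[
E_i=\int\Big(\beta_*|\nabla^i\theta|^2+\sum_\pm\alpha_*^\pm\bar\rho^\pm|\nabla^iu^\pm|^2\Big)dx,\qquad
\mathcal D=\|\nabla u\|_{H^{m-1}}^2+\|\nabla\theta\|_{H^{m-2}}^2.
\]
The form $\tau^\pm:\nabla u^\pm$ dominates the square of the trace--free strain pointwise. Korn's identity therefore gives $E_0'+c\|\nabla u\|_{L^2}^2\le0$.

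Let $1\le i\le m-1$. Then $\nabla^iU$ solves \eqref{linstar} with sources that involve only $u$ and its derivatives up to order $i$. Since $\|u\|_{L^6}\lesssim\|\nabla u\|_{L^2}$, these sources are bounded in $L^2$ by $C\|\nabla u\|_{H^{i-1}}$. With $X_i=\int\bar\rho^+\nabla^{i-1}u^+\cdot\nabla^i\theta\,dx$ we obtain
\begin{align*}
E_i'+c\|\nabla^{i+1}u\|_{L^2}^2&\le C\|\nabla u\|_{H^{i-1}}\big(\|\nabla u\|_{H^{i-1}}+\|\nabla^i\theta\|_{L^2}\big),\\
X_i'+\tfrac12\|\nabla^i\theta\|_{L^2}^2&\le C\|\nabla u\|_{H^i}^2.
\end{align*}
Choose first $\eta_1$ and then $\eta_2$ small. The functional $\mathcal E=E_0+\sum_{i=1}^{m-1}\eta_2^i(E_i+\eta_1X_i)$ is equivalent to $\|U\|_{H^{m-1}}^2$, and $\mathcal E'+c\mathcal D\le0$.

\emph{Step 2. Data with bounded low frequencies.} Suppose that
\[
\epsilon=\|U(0)\|_{H^{m-1}}+\|\widehat U(0)\|_{L^\infty(|\xi|\le1)}<\infty,
\]
and put $I(t)=\epsilon+\int_0^t\mathcal D^{1/2}$. We can view \eqref{linstar} as \eqref{lin} with a source $G[u]$. This source is a sum of terms $(\alpha_*-\bar\alpha)\nabla u$, $\nabla\alpha_*\nabla u$ and $u\nabla\alpha_*$ with bounded smooth coefficients. Since $\nabla\alpha_*\in L^{6/5}$, we have $\|G[u]\|_{L^1}\lesssim\|\nabla u\|_{L^2}$. By \eqref{fourier}, $|\widehat U(t,\xi)|\lesssim I(t)$ for $|\xi|\le1$. Splitting frequencies at $|\xi|=\varrho\le1$ gives
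\[
\mathcal E'+c\varrho^2\mathcal E\le C\varrho^5I^2.
\]
With $\varrho^2=t_0/(t+t_0)$ and $t_0$ large, we get $\mathcal E(t)\lesssim(1+t)^{-3/2}I(t)^2$. For $t\ge1$ it follows that
\[
I(2t)-I(t)\le t^{1/2}\Big(\int_t^{2t}\mathcal D\Big)^{1/2}\lesssim t^{1/2}\mathcal E(t)^{1/2}\lesssim t^{-1/4}I(t).
\]
Since $I(1)\lesssim\epsilon$ and $\prod_i(1+C2^{-i/4})<\infty$, we conclude that $I(\infty)\lesssim\epsilon$. As $\|U\|_Z\lesssim\mathcal D^{1/2}$, this gives $\|U\|_{L^\infty Y}+\|U\|_{L^1Z}\lesssim\epsilon$.

\emph{Step 3. General data.} Let $\bar U$ solve \eqref{lin} with $F=0$, starting from the part of $U(0)$ with $|\xi|\le1$. By \eqref{lowb},
\[
\|\bar U\|_{L^\infty Y}+\|\bar U\|_{L^1Z}+\|\bar u\|_{L^1W^{m,\infty}}\lesssim\|U(0)\|_Y.
\]
The difference $U-\bar U$ solves \eqref{linstar} with data supported in $|\xi|\ge1$ and with a source of the form $G[\bar u]$. This source is localized: $\|G[\bar u]\|_{L^1\cap H^{m-1}}\lesssim\|\bar u\|_{W^{m,\infty}}$. Step 2 and Duhamel's formula finish the proof.
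\end{proof}

\section{Energy estimates for the nonlinear system and proof of Theorem \ref{stab}.}\label{s3}

Let $a=\alpha-\alpha_*$, $\mathscr A=\dot B^{1/2}_{2,1}\cap\dot H^m$, and on $[0,t]$ define
\[
\mathcal X=\|U\|_{L^\infty(Y\cap H^m)}+\|U\|_{L^1Z}+\|a\|_{L^\infty\mathscr A}+\|(\nabla^m\theta,\nabla^{m+1}u)\|_{L^2L^2}.
\]
Since $p<3/2$, we have $L^p\cap L^2\subset\dot B^{-1/2}_{2,1}$, so $\mathcal X\lesssim K_0$ at $t=0$. We assume a priori that $\mathcal X$ is small. Then $(\alpha,P)$ stays in a compact subset of $(0,1)\times(0,\infty)$. Note that $\|U\|_Z$ controls $\|(U,\nabla u)\|_{L^\infty}$ and $\|(\nabla U,\nabla^2u)\|_{\dot B^{1/2}_{2,1}}$, and that $\|U\|_Z\lesssim\mathcal X$.

\begin{Lemma}\label{lower}
$\|U\|_{L^\infty Y}+\|U\|_{L^1Z}+\|a\|_{L^\infty\dot B^{1/2}_{2,1}}\lesssim K_0+\mathcal X^2$.
\end{Lemma}

\begin{proof}
Write \eqref{press} and the momentum equations in the form \eqref{linstar}, and eliminate $\partial_tu^\pm$ from $q^\pm$ by the equation. Up to factors that are bounded in $\R+\mathscr A$, and hence act boundedly on $Y$, the source is a sum of terms
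\[
g\nabla u,\qquad u\nabla g,\qquad g\,u\nabla\alpha_*,\qquad\nabla g\nabla u,\qquad\theta\nabla\theta,\qquad\theta\nabla^2u,
\]
with $\|g\|_{\mathscr A}\lesssim\mathcal X$. By Lemma \ref{prod}, the first four are bounded in $Y$ by $C\mathcal X\|U\|_Z$. The last two are bounded by
\[
C\mathcal X\|U\|_Z+C\|\theta\|_{L^\infty}\|(\nabla^m\theta,\nabla^{m+1}u)\|_{L^2}.
\]
As $\|\theta\|_{L^2L^\infty}\lesssim\mathcal X$, we get $\|F\|_{L^1Y}\lesssim\mathcal X^2$, and Proposition \ref{var} bounds $U$. Finally, $\alpha$ is a smooth function of $(R^+,R^-)$ and $\partial_tR^\pm=-\dv(R^\pm u^\pm)$. Hence
\begin{equation}\label{at}
\|\partial_t\alpha\|_{\dot B^{1/2}_{2,1}}\lesssim\|U\|_Z,
\end{equation}
which bounds $a$.
\end{proof}

\begin{Lemma}\label{top}
$\|\nabla^m(a,U)\|_{L^\infty L^2}^2+\|(\nabla^m\theta,\nabla^{m+1}u)\|_{L^2L^2}^2\lesssim K_0^2+K_0\mathcal X+\mathcal X^3$.
\end{Lemma}

\begin{proof}
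Let $R_*^\pm=\alpha_*^\pm\bar\rho^\pm$ and $h^\pm=\log(R^\pm/R_*^\pm)$. The $\mathscr A$ norms of $h=(h^+,h^-)$ and $(a,\theta)$ are equivalent, and so are their $\dot B^{1/2}_{2,1}$ norms. We have
\begin{align}
&D_t^\pm h^\pm+\dv u^\pm=-u^\pm\cdot\nabla\log R_*^\pm,\label{heq}\\
&D_t^\pm u^\pm+(\rho^\pm)^{-1}(\nabla\theta-\mathcal L^\pm u^\pm)=(\rho^\pm)^{-1}\tau^\pm\nabla\log\alpha^\pm.\label{ueq}
\end{align}
Let $\partial$ be any derivative of order $m-2$, and put $z^\pm=\nu^\pm\Delta\partial h^\pm+\rho^\pm\partial\dv u^\pm$. Apply $\nu^\pm\Delta\partial$ to \eqref{heq} and $\rho^\pm\partial\dv$ to \eqref{ueq}, and add. The terms $\nu^\pm\Delta\partial\dv u^\pm$ cancel, and \eqref{moser} gives
\begin{equation}\label{zeq}
D_t^\pm z^\pm+\Delta\partial\theta=f^\pm,\qquad\|f^\pm\|_{L^2}\lesssim\|U\|_Z.
\end{equation}
Indeed, every term of $f^\pm$ contains at most $m$ derivatives of $u$, $h$ or $\alpha$ and at most $m-1$ derivatives of $\theta$, apart from those falling on $\log\alpha^\pm$. Each term also has a factor controlled by $\|U\|_Z$.

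Differentiating $\sum_\pm R^\pm/\rho^\pm=1$ gives $\beta\,dP=\sum_\pm\alpha^\pm d\log R^\pm$. Since $\theta$ vanishes when $h=0$, the chain rule shows that the positive weights $\pi^\pm=\alpha^\pm/(\beta\nu^\pm)$ satisfy
\[
\pi^+z^++\pi^-z^-=\Delta\partial\theta+e,\qquad\|\nabla e\|_{L^2}\lesssim\|h\|_{\mathscr A}+\|u\|_{H^m}\lesssim\mathcal X.
\]
Also $\|D_t^\pm\pi^\pm\|_{L^\infty}\lesssim\|U\|_Z$. Multiply \eqref{zeq} by $\pi^\pm z^\pm$, sum, and integrate by parts once in the term containing $e$. This gives
\[
\frac12\frac d{dt}\sum_\pm\int\pi^\pm|z^\pm|^2dx+\|\Delta\partial\theta\|_{L^2}^2
\lesssim\mathcal X\|U\|_Z+\|\nabla^{m-1}\theta\|_{L^2}\|\nabla e\|_{L^2}\lesssim\mathcal X\|U\|_Z.
\]
Next apply $\nabla^{m-1}$ to \eqref{ueq} and test with $-\Delta\nabla^{m-1}u^\pm$. Since $\rho^\pm$ is close to $\bar\rho^\pm$,
\[
\frac d{dt}\|\nabla^mu\|_{L^2}^2+c\|\nabla^{m+1}u\|_{L^2}^2\lesssim\|\nabla^m\theta\|_{L^2}^2+\mathcal X\|U\|_Z.
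\]
Integrate both inequalities, sum over $\partial$, and use Lemma \ref{lower}. The computations are justified by mollification in the usual way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
The two lemmas give $\mathcal X^2\lesssim K_0^2+K_0\mathcal X+\mathcal X^3$. By continuity, $\mathcal X\le CK_0$ on $[0,T^*)$ if $\delta_0$ is small, and then $T^*=\infty$ by Lemma \ref{local}. This proves the stated bound. By \eqref{at} and interpolation, $\alpha(t)$ converges uniformly. The function $t\mapsto\|U(t)\|_{L^\infty}$ is integrable and uniformly continuous, so it tends to zero.
\end{proof}

\section{Steepening for the slow equation.}\label{s4}

From now on $d\in\{2,3\}$. By \eqref{moser}, smooth solutions of \eqref{slow} satisfy, for each integer $i\ge1$,
\[
\Big|\frac d{ds}\|\nabla^iA\|_{L^2}\Big|\lesssim\|(\nabla A,\nabla\Q(Ae_1))\|_{L^\infty}\|\nabla^iA\|_{L^2}.
\]
By \eqref{mult} and \eqref{transp}, the $\Hh$ norm of a solution, or of the difference of two solutions, obeys a Gr\"onwall inequality whose rate is the $\B^1$ norm of the solutions. The Friedrichs method therefore gives, for $A(0)\in C_c^\infty$, a unique local solution that is $C^1$ in $s$ with values in $\Hh\cap\dot H^i$ for every $i\ge1$. We call such solutions \emph{regular}. They continue as long as $\|(\nabla A,\nabla\Q(Ae_1))\|_{L^\infty}$ is bounded.

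\begin{Proposition}\label{steep}
Let $3\le m\le k$ and $\epsilon,M>0$. There are $K>0$ and a regular solution of \eqref{slow} on $[-K,K]$ with $A(0)\in C_c^\infty$, such that
\[
\|A(0)\|_{H^k}\le\epsilon,\qquad\|\nabla^mA(K)\|_{L^2}>M,\qquad\|\nabla^mA(-K)\|_{L^2}>M.
\]
\end{Proposition}

\begin{proof}
Equation \eqref{slow} is invariant under $A\mapsto\eta A(\eta s,\cdot)$. So it suffices to make the ratios $\|\nabla^mA(\pm K)\|_{L^2}/\|A(0)\|_{H^k}$ arbitrarily large.

Write $x=(x_1,x')$ and take $A(0)=f(x_1)g(x'/L)$ with $L$ large. Here $f\in C_c^\infty(\R)$ is odd, with $\max f'=-\min f'=1$. The function $g\in C_c^\infty(\R^{d-1})$ is radial, $0\le g\le1$, and $g=1$ on the unit ball. By uniqueness, $A$ stays odd in $x_1$ and even in each $x_i$, $i\ge2$. Hence every component $V_i$ of $V=\mathcal V(Ae_1)$ vanishes on $\{x_i=0\}$.

The gradient $Q=\nabla A$ satisfies, with $H=\nabla^2\Delta^{-1}Q_1$,
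\begin{equation}\label{Qeq}
\partial_sQ+V\cdot\nabla Q=-Q_1Q-HQ+\Q\big(\kappa HQ+(1-\kappa)Q_1Q\big).
\end{equation}

\emph{Step 1. The planar solution.} For each $x'$ solve
\[
\partial_s\sq+\mathsf v\,\partial_1\sq=-\sq^2,\qquad\mathsf v=2\int_0^{x_1}\sq,\qquad\sq(0)=\sq_0:=f'(x_1)g(x'/L).
\]
The characteristic starting from $y$ is $\int_0^y(1+s\sq_0)^2dy'$, and along it $\sq=\sq_0/(1+s\sq_0)$. So for $|s|<1$, $\sq$ is a smooth function of $(s,x_1,x'/L)$ that does not otherwise depend on $L$. It is supported in a box $\Omega=\{|x_1|\le C_1,\ |x_i|\le C_1L\}$, with $C_1$ independent of $s$. The integral $\int\sq^2dx_1$ is conserved, and
\begin{equation}\label{peak}
\max_{x_1}|\sq(\pm K,x_1,x')|=(1-K)^{-1}\qquad\text{for }|x'|\le L,\quad0<K<1.
\end{equation}
Fix $K<1$. In Step 2, constants depend on $K$ but not on $L$.

\emph{Step 2. Comparison.} Let $\phi_L=\phi(x_1,x'/L)$ with $\phi\in C_c^\infty$. The symbol of $\nabla^2\Delta^{-1}-e_1\otimes e_1$ is $O(|\xi'|/|\xi|)$. By the Hausdorff--Young inequality,
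\begin{equation}\label{HY}
\|(\nabla^2\Delta^{-1}-e_1\otimes e_1)\phi_L\|_{W^{1,4}}\lesssim
L^{\frac{d-1}4}\Big\|\frac{|\xi'|/L}{|\xi_1|+|\xi'|/L}\langle\xi\rangle\hat\phi\Big\|_{L^{4/3}}\lesssim L^{\frac{d-1}4-\frac34}\le L^{-\frac14}.
\end{equation}
Put $\mathsf r=Q-\sq e_1$ and $\varrho=\|\mathsf r\|_{W^{1,4}}+L^{-1/4}$, so that $\varrho(0)\lesssim L^{-1/4}$. Assume $\varrho\le1$, and write $O(\varrho)$ for terms of that size in $W^{1,4}$. This space is an algebra contained in $L^\infty$, and Riesz transforms are bounded on it. By \eqref{HY},
\begin{equation}\label{HV}
H=\sq\,e_1\otimes e_1+O(\varrho),\qquad\nabla V=2\sq\,e_1\otimes e_1+O(\varrho),
\end{equation}
and the right side of \eqref{Qeq} equals
\[
-2\sq^2e_1+\Q(\sq^2e_1)+O(\varrho)=-\sq^2e_1+O(\varrho).
\]
Since $V_i=0$ on $\{x_i=0\}$, Poincar\'e's inequality and \eqref{HV} give
\[
\|V_1-\mathsf v\|_{L^4(\Omega)}+L^{-1}\sum_{i\ge2}\|V_i\|_{L^4(\Omega)}+\|\nabla(V-\mathsf ve_1)\|_{L^4(\Omega)}\lesssim\varrho.
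\]
Each $x'$--derivative of $\sq$ gains a factor $L^{-1}$, so $(V-\mathsf ve_1)\cdot\nabla\sq=O(\varrho)$. Therefore $\partial_s\mathsf r+V\cdot\nabla\mathsf r=O(\varrho)$, with $\|\nabla V\|_{L^\infty}\lesssim1$. Gr\"onwall's inequality gives $\varrho\lesssim L^{-1/4}$. For large $L$ the solution thus exists on $[-K,K]$, and $\|\partial_1A-\sq\|_{L^\infty}\le1$ there.

\emph{Step 3. Growth.} On $J=[-C_1,C_1]$ we have $\|\phi\|_{L^\infty(J)}\lesssim\|\phi\|_{L^2(J)}+\|\phi^{(m-1)}\|_{L^2(J)}$. Apply this to $\phi=\partial_1A(\pm K,\cdot,x')$ for $|x'|\le L$. By \eqref{peak} and the conservation of $\int\sq^2dx_1$,
\[
\|\nabla^mA(\pm K)\|_{L^2}\ge\big(c(1-K)^{-1}-C\big)L^{\frac{d-1}2},\qquad\|A(0)\|_{H^k}\le CL^{\frac{d-1}2},
\]
with $c,C$ independent of $K$ and $L$. It remains to take $K$ close to $1$.
\end{proof}

\section{Reduction to the slow equation.}\label{s5}

Fix $m\ge3$, $M>0$, and a regular solution $A$ of \eqref{slow} on $[-K,K]$ with $A(0)\in C_c^\infty$. Constants may depend on these. Let $\delta\to0$, and let either $\ell=1$ or $\ell=\delta^{1/(m-d/2)}$. Put
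\[
\Lambda=\ell/\delta\in[\delta^{-1/3},\delta^{-1}],\qquad\eps=\delta^{1/8},\qquad\text{so that}\quad\Lambda^{-1}\le\eps^2.
\]
The number $\Lambda$ is the distance the phases must slide. We call a quantity \emph{negligible} if it is $O(\delta^i)$ for every $i$.

\subsection{The driving flow}
When $d=2$ and $T\ge2$, we have on $[0,T]$
\begin{equation}\label{logT}
\|f^L\|_{L^1\B^0}\lesssim\log T\,\|f^L\|_{\widetilde L^\infty\dot B^{-1}_{2,\infty}\cap\widetilde L^1\dot B^1_{2,\infty}},
\end{equation}
because block $j$ contributes at most $\min\{1,2^{2j}T\}$ times the norm on the right.

\begin{Lemma}\label{drive}
For small $\delta$ there are $v_0\in C_c^\infty$ and $T<\infty$ with the following properties. Here $U_\lin$ solves \eqref{lin} with $F=0$ and data $(0,v_0,0)$.
\begin{itemize}
\item[(i)] $v_0$ is negligible in every $H^i$. If $d=2$, then $\|v_0\|_{L^1}\lesssim\eps$, $v_0$ is negligible in $L^p$ for $p>1$, and $\log T\lesssim\Lambda/\eps$. If $d=3$, then $\|v_0\|_{L^{3/2}}\lesssim\delta^2$ and $\dv u^+_\lin=0$.
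\item[(ii)] $w_\lin(t,0)=W(t)e_1$, and $\omega\int_0^TW\,dt\ge K\Lambda$.
\item[(iii)] On $[0,T]$, $\nabla U_\lin$ is negligible in $L^1\B^0$, and
\[
\|U_\lin\|_{L^1\B^0}\lesssim\Lambda,\qquad\|U_\lin\|_{\widetilde L^\infty\dot B^{d/2-2}_{2,\infty}\cap\widetilde L^1\dot B^{d/2}_{2,\infty}}\lesssim\eps.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Let $C_0$ be a large constant. In both cases below, the data are symmetric under the reflections in $x_i$, $i\ge2$, so $w_\lin(t,0)$ is parallel to $e_1$.

\emph{The case $d=2$.} Take a radial $\phi\in C_c^\infty$ with $\int\phi=1$, and set
\[
N=\lceil C_0\Lambda/\eps\rceil,\qquad v_0=\eps\,2^{-2N}\phi(2^{-N}x)e_1,\qquad T=2^{4N}.
\]
Then (i) is clear, and (iii) follows from Lemma \ref{const} and \eqref{logT}. Integrating \eqref{lin} in time at a fixed frequency gives a stationary system, whose solution yields
\[
\int_0^\infty\hat w_\lin(t,\xi)\,dt=\frac{\bar\rho^+}{|\xi|^2}\Big[\frac1{\mu^+}\Big(\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2}\Big)+\frac1{\bar\nu}\frac{\xi\otimes\xi}{|\xi|^2}\Big]\hat v_0(\xi).
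\]
We integrate this over $2^{-2N}\le|\xi|\le2^{-N}$. By \eqref{fourier}, the times $t\ge T$ in this range and the times $t\le T$ outside it contribute only $O(\eps)$. Hence $\int_0^TW=\eps(c_0N+O(1))$ with $c_0>0$, and (ii) holds if $C_0$ is large.

\emph{The case $d=3$.} Let $\Psi=\operatorname{curl}(\frac12\chi(|x|)\,e_1\times x)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $\Phi=-\Delta\Psi$ is divergence free and supported in $1\le|x|\le2$, and $\Psi(0)=e_1$. Set
\[
N=\lceil C_0\Lambda\delta^{-8}\rceil,\qquad v_0=\delta^8\sum_{i=N}^{2N-1}2^{-2i}\Phi(2^{-i}x).
\]
The supports do not overlap, so $\|v_0\|_{L^{3/2}}\lesssim\delta^8N^{2/3}\lesssim\delta^2$. Moreover $\|v_0\|_{\dot B^{-1/2}_{2,\infty}}\lesssim\delta^8$ and $\|v_0\|_{\dot B^{-1/2}_{2,1}}\lesssim\delta^8N\lesssim\Lambda$, which gives (iii). Here $\theta_\lin=0$, $u^-_\lin=0$, and $u^+_\lin$ solves a heat equation. Therefore $\int_0^\infty W=\bar\rho^+\delta^8N/\mu^+$, and (ii) holds for large $C_0$ and $T$.
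\end{proof}

We now consider the solution of \eqref{model} with data
\begin{equation}\label{data}
(\alpha,P,u^+,u^-)|_{t=0}=\big(\bar\alpha+\delta A(0,x/\ell),\,\bar P,\,v_0,\,0\big).
\end{equation}

\begin{Proposition}\label{reduce}
Suppose that, along a sequence $\delta\to0$, these solutions are global and satisfy
\begin{equation}\label{hyp}
\|\nabla^m(\alpha,P,u)(t)\|_{L^2}\le M\delta\ell^{d/2-m}\qquad\text{for all }t\ge0.
\end{equation}
Then $\|\nabla^mA(K)\|_{L^2}\le M$ or $\|\nabla^mA(-K)\|_{L^2}\le M$.
\end{Proposition}

For the rest of this section we assume \eqref{hyp}. Let $B=1+\sup_s\|A(s)\|_{\Hh}$. We work on an interval $[0,t_*]\subset[0,T]$ on which
\begin{equation}\label{boot}
\|\alpha-\bar\alpha\|_{\Hh}\le B\delta\ell^{1/2}.
\end{equation}
No constant will depend on $t_*$.

\subsection{The response of the pressure and the velocities}
Put
\[
n=\frac{R^+}{\bar\rho^+}-\bar\alpha,\qquad v^\pm=u^\pm+\frac{\nu^\mp}{\bar\nu}\,\Q(nw).
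\]
The next lemma says that $v^\pm$ are almost constant in space.

\begin{Lemma}\label{response}
For small $\delta$, the following hold on $[0,t_*]$.
\begin{itemize}
\item[(a)] $U$ is negligible in $L^\infty H^{m'}$ for $0\le m'<m$, $u$ is negligible in $L^\infty\Hh'$, and $q^\pm$ are negligible in $L^1\Hh'$.
\item[(b)] $\|u\|_{L^1\B^0}\lesssim\Lambda$, $\ \|\nabla u\|_{L^1\B^0}\lesssim1$, and $\|w-w_\lin\|_{L^1\B^0}\lesssim\eps^{1/2}\Lambda$.
\item[(c)] $\|\nabla v^\pm\|_{L^1\B^0}\lesssim\eps$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1. Bounds uniform in time.} Interpolating between \eqref{hyp} and \eqref{boot} gives $\|\alpha-\bar\alpha\|_{L^\infty}\lesssim\delta$. Let $G^\pm$ be the convex function with $\rho\,(G^\pm)''(\rho)=\gamma^\pm\rho^{\gamma^\pm-1}$ that vanishes to second order at $\bar\rho^\pm$. The physical energy identity is
\[
\frac d{dt}\sum_\pm\int\Big(\frac12R^\pm|u^\pm|^2+\alpha^\pm G^\pm(\rho^\pm)\Big)dx+\sum_\pm\int\alpha^\pm\tau^\pm:\nabla u^\pm\,dx=0.
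\]
It gives $\|U\|_{L^2}\lesssim\|v_0\|_{L^2}$ as long as $|\theta|\le\bar P/2$. By interpolation with \eqref{hyp}, $U$ is then negligible in $H^{m'}$ for $m'<m$, so the condition $|\theta|\le\bar P/2$ persists. Every smooth function $g$ of $(\alpha,P)$ that vanishes at $(\bar\alpha,\bar P)$ therefore satisfies
\begin{equation}\label{gb}
\|g\|_{\Hh}\lesssim\delta\ell^{1/2},\qquad\|(g,\nabla g)\|_{\Hh\cap\B^0}\lesssim\Lambda^{-1},\qquad\|g\|_{\dot H^m}\lesssim1.
\end{equation}

\emph{Step 2. The normal form.} Let $\zeta=\bar\beta^{-1}(R^+/\bar\rho^++R^-/\bar\rho^--1)$. Then $\theta=(1+\varpi)\zeta$, where $\varpi$ is a smooth function of $(\alpha,P)$ vanishing at $(\bar\alpha,\bar P)$. The unknown $\tilde U=(\zeta,u)$ solves \eqref{lin} with
\[
F_0=-\dv(wn+\bar\beta\zeta u^-),\qquad F^\pm=-\nabla(\zeta\varpi)+\tau^\pm\nabla\log\alpha^\pm+q^\pm.
\]
Below, $(f,g)$ stands for $(w,n)$ or $(\zeta,\varpi)$. Choose $J$ with $2^J\sim\delta^{-4}$, and split $fg=\mathcal T(f,g)+\mathcal T'(f,g)$, where
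\begin{align*}
\mathcal T(f,g)&=\sum_{j\le J}S_{j-1}f^L\,\Delta_jg,\\
\mathcal T'(f,g)&=f^Hg+\sum_{j>J}S_{j-1}f^L\,\Delta_jg+\Pi'_gf^L.
\end{align*}
Define the corrector $U_c=(\zeta_c,u_c)$ by
\[
u_c^\pm=-\frac{\nu^\mp}{\bar\nu}\,\Q\mathcal T(w,n),\qquad
\zeta_c=-\frac{\nu^+\nu^-}{\bar\nu}\dv\mathcal T(w,n)-\mathcal T(\zeta,\varpi).
\]
For each fixed $t$, it is a stationary solution of \eqref{lin} with sources $-\dv\mathcal T(w,n)$ and $-\nabla\mathcal T(\zeta,\varpi)$. Let $\tilde F$ be $F$ with $wn$ and $\zeta\varpi$ replaced by $\mathcal T'(w,n)$ and $\mathcal T'(\zeta,\varpi)$. Then
\[
U'=(\zeta',u')=\tilde U-U_\lin-U_c
\]
solves \eqref{lin} with data $-U_c(0)$ and source $\tilde F-(\bar\beta\partial_t\zeta_c,\bar\rho^\pm\partial_tu_c^\pm)$. We use the norms
\begin{align*}
\|U'\|_{\mathbb S}&=\|(U')^L\|_{\widetilde L^\infty\dot B^{d/2-2}_{2,r}\cap\widetilde L^1\dot B^{d/2}_{2,r}}+\|(\zeta',\nabla u')^H\|_{L^1\B^0},\\
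\|F\|_{\mathbb F}&=\|F^L\|_{\widetilde L^1\dot B^{d/2-2}_{2,r}}+\|F_0^H\|_{L^1\B^0}+\|(F^\pm)^H\|_{L^1\B^{-1}}.
\end{align*}
By Lemma \ref{const}, the first is bounded by the second plus the contribution of the data. Since $\tilde F$ and $\partial_tU_c$ are quadratic, these norms are finite and depend continuously on the time interval. We assume
\begin{equation}\label{boot2}
\|U'\|_{\mathbb S}\le\eps^{3/2}
\end{equation}
and prove $\|U'\|_{\mathbb S}\lesssim\eps^2$. By continuity, this bound then holds on all of $[0,t_*]$.

By \eqref{boot2} and \eqref{logT}, $\|U'\|_{L^1\B^0}\lesssim\eps^{1/2}\Lambda$. By \eqref{gb}, at each time
\[
\|(U_c,\nabla u_c)\|_{\Hh\cap\B^0}\lesssim\Lambda^{-1}\|\tilde U\|_{L^\infty}.
\]
Together with Lemma \ref{drive}(iii), this gives first $\|\tilde U\|_{L^1\B^0}\lesssim\Lambda$, and then
\begin{equation}\label{L1}
\|(U_c,\tilde U^H,\nabla u)\|_{L^1(\Hh\cap\B^0)}\lesssim1,\qquad\|\tilde U-U_\lin\|_{L^1\B^0}\lesssim\eps^{1/2}\Lambda.
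\end{equation}
This proves (b).

\emph{Step 3. Low frequencies of $n$ and $\varpi$.} We claim that
\begin{equation}\label{glow}
\|(n,\varpi)\|_{\widetilde L^\infty\dot B^{d/2-1}_{2,r}}\lesssim\eps.
\end{equation}
By \eqref{gb}, block $j$ contributes at most $C2^{-j/2}\Lambda^{-1}$. So the blocks with $2^j\ge\Lambda^{-1}$ contribute $O(\Lambda^{-1/2})=O(\eps)$ in total.

For the other blocks of $n$, we integrate in time
\[
\partial_tn=-\bar\alpha\dv(u^+_\lin+u'^+)-\dv(\bar\alpha u_c^++nu^+).
\]
The datum contributes $O(\delta)$. The first term contributes $O(\eps)$, by \eqref{boot2} and Lemma \ref{drive}; recall that $\dv u^+_\lin=0$ when $d=3$. The field $\bar\alpha u_c^++nu^+$ is bounded in $L^1\Hh$, by \eqref{L1} and \eqref{mult}. It contributes $O(2^{j/2})$ to block $j$, hence $O(\Lambda^{-1/2})$ in total. This proves the claim for $n$.

Finally, $\varpi$ is a constant multiple of $n$ plus a remainder $O(|\zeta|+n^2)$, which is $O(\eps)$ in $L^2$. Indeed, $\Hh\subset L^4$ if $d=2$, and $\|n^2\|_{L^2}\le\|n\|_{L^3}\|n\|_{L^6}$ if $d=3$. This proves \eqref{glow}.

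\emph{Step 4. The source $\tilde F$.} We show that $\|\tilde F\|_{\mathbb F}\lesssim\eps^2$, term by term.

By \eqref{gb}, \eqref{L1} and \eqref{HH}, $\|f^Hg\|_{L^1(\B^{-1}\cap\B^0)}\lesssim\Lambda^{-1}$. Similarly $\|w^Hn\|_{L^1\B^1}\lesssim\Lambda^{-1}$. Since $m-d/2-1\ge1/2$, the sum over $j>J$ is bounded in $L^1(\B^{-1}\cap\B^1)$ by $C\Lambda2^{-J/2}\lesssim\delta$.

The term $\Pi'_gf^L$ has bounded frequencies. We split $f$ into its part from $U_\lin+U'$ and its part from $U_c$. For the first part, \eqref{tilde} and \eqref{glow} give the bound $C\eps^2$ in $\widetilde L^1\dot B^{d/2-1}_{2,r}$. For the second, \eqref{HH} and \eqref{L1} give the bound $C\Lambda^{-1}$. Thus both terms containing $\mathcal T'$ are $O(\eps^2)$ in $\mathbb F$, and also
\begin{equation}\label{Tprime}
\|\nabla\mathcal T'(w,n)\|_{L^1\B^0}\lesssim\eps^2.
\end{equation}

Next, \eqref{mult}, \eqref{HH}, \eqref{gb} and \eqref{L1} give
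\[
\|\tau^\pm\nabla\log\alpha^\pm\|_{L^1(\dot B^{d/2-2}_{2,r}\cap\B^{-1})}\lesssim
\|\nabla u\|_{L^1(\Hh\cap\B^0)}\|\nabla\log\alpha^\pm\|_{L^\infty(\Hh'\cap\B^{-1})}\lesssim\Lambda^{-1}.
\]

The momentum equations show that $\|(\partial_tu,\nabla u)\|_{L^1\B^{-1}}\lesssim\Lambda$. The factors $u^\pm$ and $\rho^\pm-\bar\rho^\pm$ are negligible in $L^\infty(L^2\cap\B^0)$. So $q^\pm$ is negligible in $L^1\B^{-1}$, and by \eqref{bern}, $2^{-j}\|\Delta_jq^\pm\|_{L^1L^2}$ is negligible uniformly in $j$. Hence $q^\pm$ is negligible in $\mathbb F$ and in $L^1\Hh'$. In the same way $\zeta u^-$ is negligible in $L^1(L^2\cap\B^1)$, so its divergence is negligible in $\mathbb F$.

\emph{Step 5. The time derivative of the corrector.} We have
\[
\partial_t\mathcal T(f,g)=\mathcal T(\partial_tf,g)+\mathcal T(f,\partial_tg).
\]
By the stationary equation for $U_c$, the derivative $\partial_t\tilde U$ is a linear combination of $\tilde F$ and of first and second derivatives of $U_\lin+U'$. Step 4 therefore gives $\|\Delta_j\partial_t\tilde U\|_{L^1L^2}\lesssim\eps2^{j(1-d/2)}$ for $j\le1$, and so
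\[
\|S_{j-1}\partial_tf^L\|_{L^1L^\infty}\lesssim\eps\min\{1,2^j\}\qquad\text{for all }j.
\]
The factor $2^j$ is what the normal form gains. With \eqref{glow} and \eqref{gb} we obtain
\[
\|\mathcal T(\partial_tf,g)^L\|_{\widetilde L^1\dot B^{d/2-2}_{2,r}}\lesssim\eps^2,\qquad
\|\mathcal T(\partial_tf,g)\|_{L^1(\B^0\cap\B^1)}\lesssim\eps\Lambda^{-1}.
\]
For any $\tilde g$, Bernstein's inequality gives
\begin{equation}\label{Tb}
\|\Delta_j\mathcal T(f,\tilde g)\|_{L^2}\lesssim2^j\|f\|_{L^2}\sup_i\|\Delta_i\tilde g\|_{L^d},
\end{equation}
and the left side vanishes for $j>J+C$. The continuity equations give $\|\partial_tg\|_{L^1L^d}\lesssim\Lambda$. Since $f$ is negligible in $L^\infty L^2$ and $2^J\sim\delta^{-4}$, the term $\mathcal T(f,\partial_tg)$ makes a negligible contribution. By \eqref{Tb} with $\tilde g=g$ and by \eqref{glow}, so does the datum $U_c(0)$. We have proved $\|U'\|_{\mathbb S}\lesssim\eps^2$.

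\emph{Step 6. Conclusion.} We have $v^\pm=u^\pm_\lin+u'^\pm+\frac{\nu^\mp}{\bar\nu}\Q\mathcal T'(w,n)$, so (c) follows from \eqref{boot2} and \eqref{Tprime}. In (a), only the bound on $u$ in $\Hh'$ for $d=2$ remains. By Lemma \ref{drive}, \eqref{boot2} and \eqref{Tb}, $u$ is bounded in $L^\infty\dot B^{-1}_{2,\infty}$. Interpolation with its negligible $L^2$ norm gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{reduce}}
\emph{Step 1. An equation for the volume fraction.} Apply $\Delta^{-1}\dv$ to the momentum equations in \eqref{sys}, and use $\dv u^\pm=-D_t^\pm\log R^\pm$:
\[
\nu^\pm D_t^\pm\log R^\pm+\partial_t\Delta^{-1}\dv(\bar\rho^\pm u^\pm)+\theta=\Delta^{-1}\dv(\tau^\pm\nabla\log\alpha^\pm+q^\pm).
\]
Subtracting one equation from the other removes $\theta$. Define
\[
b=\frac{\bar\alpha^+\bar\alpha^-}{\bar\nu}\Big(\nu^+\log\frac{R^+}{\bar R^+}-\nu^-\log\frac{R^-}{\bar R^-}+\Delta^{-1}\dv(\bar\rho^+u^+-\bar\rho^-u^-)\Big).
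\]
By Lemma \ref{response}(a), $b$ differs from a function of $\alpha$ alone, of the form $\alpha-\bar\alpha+O(|\alpha-\bar\alpha|^2)$, by a term that is negligible together with its gradient in $L^\infty\Hh$. Hence
\begin{equation}\label{bn}
\|b-n\|_{\Hh}+\|b-(\alpha-\bar\alpha)\|_{\Hh}\lesssim\Lambda^{-1}\delta\ell^{1/2},
\end{equation}
and, by Lemma \ref{response}(a) and (b),
\begin{equation}\label{beq}
\partial_tb+V\cdot\nabla b=\Delta^{-1}\dv(\mathcal K\nabla b)+\mathcal R,
\end{equation}
where $\mathcal R$ is negligible in $L^1\Hh$ and
\[
V=\vartheta u^++(1-\vartheta)u^-,\qquad
\vartheta(\alpha)=\frac{\alpha^-\nu^+}{\alpha^-\nu^++\alpha^+\nu^-},\qquad
\mathcal K=\frac{\alpha^-\tau^++\alpha^+\tau^-}{\alpha^-\nu^++\alpha^+\nu^-}.
\]
By Lemma \ref{response}(b) and \eqref{gb}, $\|\nabla V\|_{L^1L^\infty}+\|\mathcal K\|_{L^1\B^0}\lesssim1$.

Now substitute $u^\pm=v^\pm-\frac{\nu^\mp}{\bar\nu}\Q(nw)$. A direct computation gives
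\[
\vartheta'(\bar\alpha)=-\omega,\qquad\frac{\bar\vartheta\nu^-+(1-\bar\vartheta)\nu^+}{\bar\nu}=\omega.
\]
With $\bar V=\bar\vartheta v^++(1-\bar\vartheta)v^-$, we find
\begin{equation}\label{VK}
V=\bar V-\omega\mathcal V(nw)+V',\qquad\mathcal K=-\omega\mathcal M(nw)+\mathcal K',
\end{equation}
where $V'=(\vartheta-\bar\vartheta+\omega n)w$. By Lemma \ref{response} and \eqref{gb},
\begin{equation}\label{VKb}
\|V'\|_{L^1\Hh}\lesssim\delta\ell^{1/2},\qquad\|\mathcal K'\|_{L^1\B^0}+\|\nabla\bar V\|_{L^1L^\infty}\lesssim\eps.
\end{equation}

\emph{Step 2. The approximate solution.} Define the slow time and the centre of the bump by
\[
s(t)=-\frac\omega\Lambda\int_0^tW,\qquad\dot X=\bar V(t,X),\qquad X(0)=0.
\]
Then $\int_0^T|\dot s|\lesssim1$ and $|X|\lesssim\Lambda$. By Lemma \ref{drive}(ii) there is a first time $t_1\le T$ with $|s(t_1)|=K$. From now on $t_*\le t_1$.

Fix a small $\eta>0$. Multiplying $A$ by a wide cutoff, we obtain a compactly supported $A_\eta$ with $A_\eta(0)=A(0)$. It is within $\eta$ of $A$ in $C^1([-K,K];\Hh\cap\dot H^m)$, and so it solves \eqref{slow} up to an error $O(\eta)$ in $\Hh$. Below, constants do not depend on $\eta$, and $o(1)$ refers to $\delta\to0$ with $\eta$ fixed. The function
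\[
b_\eta(t,x)=\delta A_\eta\big(s(t),(x-X(t))/\ell\big)
\]
satisfies $\|b_\eta\|_{\Hh}\lesssim\delta\ell^{1/2}$, $\|\nabla b_\eta\|_{\B^0}\lesssim\Lambda^{-1}$, and
\begin{equation}\label{app}
\partial_tb_\eta+\big(\dot X-\omega W\mathcal V(b_\eta e_1)\big)\cdot\nabla b_\eta=-\omega W\Delta^{-1}\dv\big(\mathcal M(b_\eta e_1)\nabla b_\eta\big)+\mathcal R_\eta,
\end{equation}
with $\|\mathcal R_\eta\|_{L^1\Hh}\lesssim\eta\delta\ell^{1/2}$.

\emph{Step 3. The error.} Let $E=b-b_\eta$ and $\Xi=nw-Wb_\eta e_1$. By \eqref{beq}, \eqref{VK} and \eqref{app},
\begin{align*}
\partial_tE+V\cdot\nabla E={}&\Delta^{-1}\dv(\mathcal K\nabla E)-\big(\bar V-\dot X+V'-\omega\mathcal V(\Xi)\big)\cdot\nabla b_\eta\\
&+\Delta^{-1}\dv\big((\mathcal K'-\omega\mathcal M(\Xi))\nabla b_\eta\big)+\mathcal R-\mathcal R_\eta.
\end{align*}
On the support of $b_\eta$ we have $|\bar V-\dot X|\le C_\eta\ell\|\nabla\bar V\|_{L^\infty}$. Estimating in $L^2$ and $\dot H^1$ and interpolating, we get
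\[
\|(\bar V-\dot X)\cdot\nabla b_\eta\|_{L^1\Hh}\le C_\eta\,\eps\,\delta\ell^{1/2}.
\]
By \eqref{VKb} and \eqref{mult}, the terms with $V'$ and $\mathcal K'$ are also $o(1)\delta\ell^{1/2}$ in $L^1\Hh$. The two terms with $\Xi$ are bounded in $\Hh$ by $C\Lambda^{-1}\|\Xi\|_{\Hh}$. We write
\[
\Xi=Ew+(n-b)w+b_\eta(w-w_\lin)+b_\eta(w_\lin-We_1).
\]
The second and third terms are $o(1)\Lambda\delta\ell^{1/2}$ in $L^1\Hh$, by \eqref{bn} and Lemma \ref{response}(b). The last term is negligible in $L^1\Hh$. Indeed, $b_\eta$ is supported in $|x|\le C_\eta\Lambda$, and $\nabla w_\lin$ is negligible in $L^1L^\infty$.

Since $\|E(0)\|_{\Hh}=o(1)\delta\ell^{1/2}$, estimate \eqref{transp} gives
\[
\|E(t)\|_{\Hh}\lesssim(\eta+o(1))\delta\ell^{1/2}+\int_0^t\big(\|\mathcal K\|_{\B^0}+\Lambda^{-1}\|w\|_{\B^0}\big)\|E\|_{\Hh}\,dt'.
\]
The coefficient has bounded integral. By Gr\"onwall's inequality and \eqref{bn},
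\begin{equation}\label{close}
\big\|\delta^{-1}(\alpha-\bar\alpha)(t,X(t)+\ell\,\cdot)-A(s(t))\big\|_{\Hh}\le C\eta+o(1)\qquad\text{on }[0,t_*].
\end{equation}
For small $\eta$ and $\delta$ this improves \eqref{boot}, so by continuity we may take $t_*=t_1$.

Along a subsequence, $s(t_1)$ has a fixed value $\pm K$. Since $\eta$ is arbitrary, \eqref{close} shows that $\delta^{-1}(\alpha-\bar\alpha)(t_1,X(t_1)+\ell\,\cdot)$ converges to $A(\pm K)$ in $\Hh$. By \eqref{hyp}, the $\dot H^m$ norms of these functions are at most $M$. Lower semicontinuity completes the proof.\qed

\section{Proof of Theorem \ref{instab}.}\label{s6}

We identify data with their deviation from $(\bar\alpha,\bar P,0,0)$. Let $\mathcal C_M\subset\mathscr D^{k,p}$ be the set of data for which $\mathcal N_m\le M$ on $[0,T^*)$. By Lemma \ref{local}, these solutions are global and $\mathcal C_M$ is closed. We show that $\mathcal C_M$ has empty interior. Then $\bigcup_{M\in\mathbb N}\mathcal C_M$ is meagre, and Baire's theorem gives the last assertion of Theorem \ref{instab}.

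Suppose that $\mathcal C_M$ contains the ball of radius $2\epsilon$ around some datum $y$. Take $A$ from Proposition \ref{steep}, and choose the parameters as follows.
\begin{itemize}
\item If $(d,p)\ne(2,1)$, let $I$ be a large integer, $\delta=I^{-1/2}$ and $\ell=1$.
\item If $(d,p)=(2,1)$, let $I=1$, let $\delta$ be small, and let $\ell=\delta^{1/(m-1)}$. Recall that $k=m$ here.
\end{itemize}
In both cases $I^{-1/2}=\delta\ell^{d/2-m}$. Let $y_\delta$ be the compactly supported datum \eqref{data}, and for $z\in\R^d$ put
\[
y^z=y+\sum_{i=1}^Iy_\delta(\cdot-iz).
\]
For large $|z|$ the copies have disjoint supports, so the distance from $y^z$ to $y$ is at most
\[
\|A(0)\|_{H^k}+I^{1/2}\|v_0\|_{H^k}+I^{1/p}\|v_0\|_{L^p}.
\]
By Lemma \ref{drive}(i), the last two terms tend to zero with $\delta$. When $d=3$ we use here $I^{1/p}\le\delta^{-4/3}$ and $\|v_0\|_{L^p}\lesssim\delta^2$. Hence $y^z\in\mathcal C_M$ for small $\delta$ and large $|z|$.

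Fix $\delta$ and let $|z|\to\infty$. For each $i$, the translates $y^z(\cdot+iz)$ converge weakly to $y_\delta$. By Lemma \ref{local}(iii), the solution with datum $y_\delta$ is global, and at each time it is the weak limit of the translated solutions. The $I$ centres $iz$ move apart, so lower semicontinuity on $I$ disjoint balls shows that this solution satisfies $I\,\mathcal N_m(t)^2\le M^2$. This implies \eqref{hyp}. Proposition \ref{reduce} then contradicts the choice of $A$.\qed

\appendix
\section{Analytic tools}

\begin{Lemma}\label{local}
Let $d\in\{2,3\}$ and $m\ge3$.
\begin{itemize}
\item[(i)] For $(\alpha_0-\bar\alpha,U_0)\in H^m$ with $0<\alpha_0<1$ and $P_0>0$, system \eqref{model} has a unique maximal solution with $(\alpha-\bar\alpha,U)\in C([0,T^*);H^m)$ and $u\in L^2_{\rm loc}([0,T^*);H^{m+1})$. The time $T^*$ is bounded below in terms of the $H^m$ norm of the data and a compact subset of $(0,1)\times(0,\infty)$ containing the values of $(\alpha_0,P_0)$.
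\item[(ii)] If $T^*<\infty$, then $\mathcal N_m$ is unbounded on $[0,T^*)$.
\item[(iii)] Suppose that a sequence of data converges weakly in $H^m$, with $(\alpha_0,P_0)$ in a fixed compact subset of $(0,1)\times(0,\infty)$, and that the solutions satisfy $\mathcal N_m\le M$. Then the solution with the limit datum is global, is their weak limit at each time, and satisfies $\mathcal N_m\le M$.
\end{itemize}
\end{Lemma}

\begin{proof}
In the variables $(R^\pm,u^\pm)$, the system couples two transport equations with a symmetric strongly parabolic system. So (i) is the classical local existence theorem for such systems \cite{VH,Kaw}.

If $\mathcal N_m\le M$ on a bounded interval, then $\dv u^\pm$ is bounded. Hence $R^\pm$ stay in a compact subset of $(0,\infty)$, and $\partial_tR^\pm$ is bounded in $L^2$. The full $H^m$ norm is then bounded, and (ii) follows from (i).

In (iii), these bounds are uniform along the sequence. By Ascoli's theorem, a subsequence converges in $C([0,T];H^{m-1}_{\rm loc})$ for every $T$ to a solution in $L^\infty(0,T;H^m)$. The $L^2$ energy estimate for the difference of two solutions gives uniqueness in this class, and the claim follows.
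\end{proof}

The next estimates are standard consequences of Bernstein's inequality and of the continuity of the paraproduct and the remainder; see \cite[Chapter 2]{BCD}.

\begin{Lemma}\label{prod}
Let $d\in\{2,3\}$. Then $\B^0\subset L^\infty$ and $\B^{-1}\subset L^d$. For $X=\B^0$, or $X=\dot B^s_{2,q}$ with $|s|<d/2$,
\begin{equation}\label{mult}
\|fg\|_X\lesssim\|f\|_{\B^0}\|g\|_X.
\end{equation}
If $d=3$, the product maps $\dot B^{1/2}_{2,1}\times\dot B^{1/2}_{2,1}$ into $\dot B^{-1/2}_{2,1}$. Moreover,
\begin{gather}
\|\Pi_fg\|_{\B^{-1}}+\|\Pi'_gf\|_{\B^{-1}}\lesssim\|f\|_{\Hh}\|g\|_{\Hh},\qquad
\|fg\|_{\dot B^{d/2-2}_{2,r}}\lesssim\|f\|_{\Hh}\|g\|_{\Hh'},\label{HH}\\
\|\Pi'_gf\|_{\widetilde L^1\dot B^{d/2-1}_{2,r}}\lesssim\|g\|_{\widetilde L^\infty\dot B^{d/2-1}_{2,r}}\|f\|_{\widetilde L^1\dot B^{d/2}_{2,\infty}},\label{tilde}\\
\|\Delta_j(fg)\|_{L^2}\lesssim2^j\|f\|_{L^2}\|g\|_{L^d}.\label{bern}
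\end{gather}
For integers $i\ge1$ and $(p_1,p_2)=(2,\infty)$ or $(6,3)$,
\begin{equation}\label{moser}
\begin{aligned}
\|\nabla^i(fg)\|_{L^2}&\lesssim\|f\|_{L^\infty}\|\nabla^ig\|_{L^2}+\|\nabla^if\|_{L^{p_1}}\|g\|_{L^{p_2}},\\
\|[\nabla^i,f]g\|_{L^2}&\lesssim\|\nabla f\|_{L^\infty}\|\nabla^{i-1}g\|_{L^2}+\|\nabla^if\|_{L^{p_1}}\|g\|_{L^{p_2}}.
\end{aligned}
\end{equation}
Smooth functions vanishing at zero act boundedly on bounded subsets of $L^\infty\cap\dot B^s_{2,q}$ for $s>0$.
\end{Lemma}

\begin{Lemma}
If $\partial_tE+V\cdot\nabla E=F$ on $[0,t]$, then
\begin{equation}\label{transp}
\|E(t)\|_{\Hh}\le Ce^{C\|\nabla V\|_{L^1L^\infty}}\big(\|E(0)\|_{\Hh}+\|F\|_{L^1\Hh}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Composition with the flow of $V$ is bounded on $L^2$ and on $\dot H^1$, with norm at most $e^{C\|\nabla V\|_{L^1L^\infty}}$. Interpolate and use Duhamel's formula.
\end{proof}

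\end{document}
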